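\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ahlfors}{Ahlfors' criterion}

\newcommand{\HH}{\mathbb H^3}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\R}{\mathbb R}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\arsinh}{\operatorname{arsinh}}
\newcommand{\arcosh}{\operatorname{arcosh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Width and quasicircles: short proofs and the optimal constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bonsante, Danciger, Maloni and Schlenker proved that a Jordan curve in
$\CP$ of finite width need not be a quasicircle, but that a curve of
boundary width less than $\arcosh\sqrt2$ must be one. We give short
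elementary proofs of both statements, with explicit constants, using
nothing from quasiconformal theory except Ahlfors' criterion. In a
separate section we show that the optimal constant in the second
statement is $\arsinh\sqrt2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\CP=\partial\HH$ be a Jordan curve with complementary
components $\Omega^\pm$. Its convex hull $\CH(C)\subset\HH$ is bounded by
two surfaces $\partial^\pm$ facing $\Omega^\pm$, which coincide if $C$ is a
circle. The \emph{width} and the \emph{boundary width} of $C$ are the
M\"obius invariants
\[
w(C)=\sup_{x\in\CH(C)}\bigl(d(x,\partial^+)+d(x,\partial^-)\bigr),
\qquad
w_\partial(C)=\max_\pm\ \sup_{x\in\partial^\pm}d(x,\partial^\mp).
\]

\subsection*{Previous results}
Bonsante, Danciger, Maloni and Schlenker \cite{BDMS} introduced these
invariants and proved two main results.
\begin{itemize}
\item[(A)] There is a Jordan curve of finite width that is not a
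quasicircle.
\item[(B)] If $w_\partial(C)\le w<\arcosh\sqrt2=\arsinh1$, then $C$ is a
$K$-quasicircle with $K=K(w)$.
\end{itemize}
These are their Theorems A and B, the latter in the uniform form of their
Theorem 3.1. In \cite[\S3.3]{BDMS} they ask whether the constant in (B) is
optimal, and place the optimal value between $\arsinh1\approx0.881$ and
$\arsinh\sqrt2\approx1.146$. Width has since been applied to minimal
surfaces \cite{HLS}, and the two suprema defining $w_\partial$ have been
used to bound bending \cite{BT}. We know of no other proof of (A) or (B),
and of no improvement of the constant.

The proof of (A) in \cite{BDMS} glues together a degenerating family of
circular polygons and analyses the limits of the resulting curve under all
sequences of M\"obius maps. The proof of (B) shows that the nearest-point
maps between $\partial^+$ and $\partial^-$ are quasi-isometries, and then
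that this property implies that $C$ is a quasicircle. The second step uses
the Sullivan--Epstein--Marden theorem, uniformization, boundary values of
quasi-isometries, quasiconformal extension and quasiconformal reflections.
Both proofs obtain their bounds by compactness.

\subsection*{What is new}
Say that $C$ has \emph{$M$-bounded turning} if, for all distinct
$a,b\in C\setminus\{\infty\}$, one of the two arcs of $C$ between $a$ and
$b$ has Euclidean diameter at most $M|a-b|$. Apart from basic topology and
hyperbolic geometry, we use only the following classical result, which is
also used in \cite{BDMS}.

\begin{ahlfors}[\cite{A}; see also \cite{GH}]
A Jordan curve in $\CP$ is a $K$-quasicircle for some $K$ if and only if it
has $M$-bounded turning for some $M$. Each of $K$ and $M$ can be bounded in
terms of the other.
\end{ahlfors}

We prove (A) and (B) in the following explicit forms.

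\begin{theorem}\label{A}
There is a Jordan curve $C$, consisting of $\infty$ and edges of the square
lattice, which has $w(C)<7$ and is not a quasicircle.
\end{theorem}

\begin{theorem}\label{B}
If $s=\sinh w_\partial(C)<1$, then $C$ has $\frac{1+s}{1-s}$-bounded
turning.
\end{theorem}

Theorem~\ref{A} is a direct estimate in two cases. Theorem~\ref{B} follows
by choosing a closest pair of points on $C$ and applying the hypothesis at a
\emph{single} point of the hull. The characterization of quasicircles by
nearest-point maps \cite[Theorem C]{BDMS}, which is the intermediate step in
the original proof of (B), is neither used nor reproved.

These two proofs are complete at the end of Section~\ref{sB}.
Section~\ref{sC} is a supplement that carries the method further and
answers the question about the constant.

\begin{theorem}\label{C}
Let $w_1=\arsinh\sqrt2$.
\begin{itemize}
\item[(i)] If $w_\partial(C)\le w<w_1$, then $C$ is a $K$-quasicircle with
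$K=K(w)$.
\item[(ii)] For every $w>w_1$ there is a Jordan curve $C$ with
$w_\partial(C)<w$ that is not a quasicircle.
\end{itemize}
\end{theorem}

\section{Notation}

We write points of the upper half-space as $(z,t)$ with $t>0$. A
\emph{disk} is an open round disk in $\CP$, and $B_r=\{|z|<r\}$. Let $H(D)$
be the closed half-space of $\HH$ facing a disk $D$, and put
\[
F^\pm=\bigcup_{D\subset\Omega^\pm}H(D).
\]
The hull is what remains of $\HH$ after the interiors of all these
half-spaces are deleted, and $\partial^\pm=\CH(C)\cap F^\pm$. The set
$F^\pm$ is closed, since a nondegenerate limit of disks in $\Omega^\pm$ is a
disk in $\Omega^\pm$. Its frontier lies in $\partial^\pm$, since disjoint
disks give half-spaces with disjoint interiors. Hence
\begin{equation}\label{dist}
d(x,\partial^\pm)=\min_{D\subset\Omega^\pm}d(x,H(D))
\qquad\text{for }x\in\CH(C).
\end{equation}
We also recall the formula for the angle of parallelism. If $D$ has angular
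radius $\theta$ as seen from $x$, and $\delta$ is the signed distance from
$x$ to $\partial H(D)$, negative inside $H(D)$, then
\begin{equation}\label{angle}
\sinh\delta=\cot\theta .
\end{equation}

\section{Proof of Theorem \ref{A}}

Start with $\R\cup\{\infty\}$. For each integer $k\ge1$, replace the unit
segment $k^2+[k,k+1]$ by the polygonal path with successive vertices
\[
k^2+\bigl(k,\ \ k+i,\ \ i,\ \ 2i,\ \ k+1+2i,\ \ k+1\bigr).
\]
\begin{center}
\setlength{\unitlength}{15pt}
\begin{picture}(23,2.4)
\put(0,0){\line(1,0){2}}
\put(2,0){\line(0,1){1}}\put(1,1){\line(1,0){1}}\put(1,1){\line(0,1){1}}
\put(1,2){\line(1,0){2}}\put(3,0){\line(0,1){2}}\put(3,0){\line(1,0){3}}
\put(6,0){\line(0,1){1}}\put(4,1){\line(1,0){2}}\put(4,1){\line(0,1){1}}
\put(4,2){\line(1,0){3}}\put(7,0){\line(0,1){2}}\put(7,0){\line(1,0){5}}
\put(12,0){\line(0,1){1}}\put(9,1){\line(1,0){3}}\put(9,1){\line(0,1){1}}
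\put(9,2){\line(1,0){4}}\put(13,0){\line(0,1){2}}\put(13,0){\line(1,0){7}}
\put(20,0){\line(0,1){1}}\put(16,1){\line(1,0){4}}\put(16,1){\line(0,1){1}}
\put(16,2){\line(1,0){5}}\put(21,0){\line(0,1){2}}\put(21,0){\line(1,0){2}}
\end{picture}
\end{center}
These detours lie in disjoint vertical strips, so the result is a Jordan
curve $C$. The points $k^2$ and $k^2+i$ are at distance $1$, and both arcs
between them have diameter at least $k$. So $C$ is not a quasicircle.

Let $x=(z,t)\in\CH(C)$. We claim that each of $\Omega^\pm$ contains a disk
of Euclidean radius $t/2$ whose centre $c$ satisfies $|c-z|\le5t/2$.

\emph{Case $t\ge1$.} The half-planes $\{\Im<0\}$ and $\{\Im>2\}$ miss $C$,
so $0\le\Im z\le2$. They lie on opposite sides of $C$, since the imaginary
axis crosses $C$ once. Each contains a disk of radius $t/2$ with
$|c-z|\le2+t/2\le5t/2$.

\emph{Case $t\le1$.} Some $p\in C$ has $|p-z|\le t$. Otherwise a disk $D$
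with centre $z$ and radius greater than $t$ would miss $C$, and $x$ would be
interior to $H(D)$. The point $p$ lies on a lattice edge contained in $C$.
The two open lattice squares adjacent to this edge miss $C$ and lie on
opposite sides of it. Each contains an open square of side $t$ with $p$ on
its boundary, and the disk inscribed in that square has $|c-z|\le2t$.

This proves the claim. The point $(c,t/2)$ belongs to the half-space over
the disk just found. It is reached from $x$ by a horizontal path of
hyperbolic length at most $5/2$, followed by a vertical path of length
$\log2$. By \eqref{dist}, $w(C)\le5+2\log2<7$. \qed

\medskip
The claim is a two-sided corkscrew condition in the sense of \cite{JK}, and
a quantitative counterpart of the non-squeezing condition in \cite{BDMS}.
The idea of placing worse and worse necks along a strip also comes from
\cite{BDMS}. Using a lattice makes the small scales automatic.

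\section{Proof of Theorem \ref{B}}\label{sB}

For $R>1$, say that $C$ has an \emph{$R$-neck} if $\pm1\in C$ and both arcs
of $C$ between $-1$ and $1$ leave $\overline{B_R}$. Cutting each of these
arcs at a point outside $\overline{B_R}$ gives a partition into compact sets
\begin{equation}\label{part}
C\cap\overline{B_R}=A_0\sqcup A_1,\qquad -1\in A_0,\quad 1\in A_1 .
\end{equation}
The next lemma uses an observation familiar from minimum spanning trees: a
closest pair is the diameter of an empty disk.

\begin{lemma}\label{neck}
If $C$ does not have $M$-bounded turning, where $M\ge1$, then some M\"obius
image of $C$ misses $B_1$ and has an $R$-neck with $R>M$.
\end{lemma}

\begin{proof}
After a similarity, $\pm1\in C$ and both arcs between these points have
diameter greater than $2M$. So $C$ has an $R$-neck for some $R>M$. Take
$A_0,A_1$ as in \eqref{part}, and let $\rho$ be the Poincar\'e distance of
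$B_R$. Choose $p\in A_0\cap B_R$ and $q\in A_1\cap B_R$ minimizing
$\rho(p,q)$. The minimum exists: $|p-q|$ is bounded away from zero, so
$\rho(p,q)\to\infty$ if either point approaches $\partial B_R$.

Since $\rho(p,q)\le\rho(-1,1)$, we may apply an automorphism of $B_R$ to
arrange that $p=-r$ and $q=r$ with $0<r\le1$. Every point of $B_r$ is at
$\rho$-distance less than $\rho(p,q)$ from both $p$ and $q$, so by
minimality it lies in neither $A_1$ nor $A_0$. Thus $C$ misses $B_r$. Both
arcs of $C$ between $p$ and $q$ leave $\overline{B_R}$, because they are
connected and meet both $A_0$ and $A_1$. Now dilate by $1/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Write $s=\cot\theta$ with $\pi/4<\theta\le\pi/2$, and let
$M=\frac{1+s}{1-s}=\cot(\theta-\pi/4)$. If the theorem fails, then by
Lemma~\ref{neck} we may assume that $C$ has an $R$-neck with $R>M$ and that,
say, $B_1\subset\Omega^-$.

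The point $o=(0,1)$ lies in $H(B_1)$ and on the geodesic joining the points
$\pm1\in C$, so $o\in\partial^-$. Seen from $o$, the disk $B_1$ is a
hemisphere, and $\infty$ is the centre of the opposite hemisphere. By
\eqref{dist} and \eqref{angle}, $\Omega^+$ contains a disk $D$ of angular
radius $\theta$. As $D$ misses $B_1$, its centre is within angle
$\pi/2-\theta$ of $\infty$. Therefore $D$ contains the disk of angular radius
$2\theta-\pi/2$ about $\infty$, which is $\{|z|>\cot(\theta-\pi/4)\}$. Hence
$C\subset\overline{B_M}$. But $C$ leaves $\overline{B_R}$, a contradiction.
\end{proof}

\section{Supplement: the optimal constant}\label{sC}

\subsection{Proof of Theorem \ref{C}(i)}

Let $s=\sinh w<\sqrt2$ and $\eps=(1-s/\sqrt2)/3$. We show that $C$ has
$e^{2+1/\eps}$-bounded turning. If not, then by Lemma~\ref{neck} we may
assume that $B_1\subset\Omega^-$ and that $C$ has an $R$-neck with
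$\log R>2+1/\eps$. The geodesic $g$ from $-1$ to $1$ lies in $\partial^-$,
and its $(\log R)$-neighbourhood lies in $W=H(B_R)$. We will split
$F^+\cap W$ into two sheets and apply the hypothesis a second time, where
these sheets are nearly closest.

In the hyperboloid model $\ip xx=-1$, each half-space is
$H_n=\{x:\ip xn\le0\}$ for a vector $n$ with $\ip nn=1$, and $\ip xn$ is the
hyperbolic sine of the signed distance from $x$ to $\partial H_n$. Let
$N^\pm$ be the set of vectors arising from disks in $\Omega^\pm$. If
$n\in N^\pm$ and $v\in N^\mp$, the half-spaces have disjoint interiors, so
$\ip nv\le-1$. For $y\in\partial H_n$, the point at distance $b$ from $y$
along the outward normal is $y'=(\cosh b)y+(\sinh b)n$. Therefore
\begin{equation}\label{push}
\ip yv\le s\quad\Longrightarrow\quad\ip{y'}v\le s\cosh b-\sinh b .
\end{equation}

\emph{Step 1: two sheets.}
With $A_j$ as in \eqref{part}, choose a continuous function
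$h\colon\overline{B_R}\to\R$ equal to $j$ on $A_j$. The function on
$\overline{B_R}$ that equals $e^{2\pi ih}$ on $\overline{\Omega^-}$ and $1$
on $\overline{\Omega^+}$ is continuous. As $\overline{B_R}$ is simply
connected, it can be written as $e^{2\pi if}$ with $f$ real and continuous
and $f(-1)=0$. Then $f$ is integer-valued on
$\overline{\Omega^+}\cap\overline{B_R}$. Also $f-h$ is integer-valued, hence
zero, on $[-1,1]$, so $f(1)=1$.

Fix $\xi\in C\setminus\overline{B_R}$. For $y\in\HH$, let $P(y)$ be the other
endpoint of the geodesic from $\xi$ through $y$. In coordinates with
$\xi=\infty$ this is vertical projection, so $P(H(D))\subset\overline D$
whenever $\xi\notin D$. Thus $f\circ P$ is defined, continuous and
integer-valued on $F^+\cap W$. It splits this set into disjoint closed sets
\[
F_0=\{f\circ P\le0\},\qquad F_1=\{f\circ P\ge1\}.
\]
If $n\in N^+$ and $H_n$ meets $F_j$, say that $n$ has \emph{type $j$}. In
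that case the convex set $H_n\cap W$ lies in $F_j$. Consequently, if $n$ has
type $j$, $d(m,g)\le1+1/\eps$ and $0\le\lambda\le1$, then
\begin{equation}\label{sheet}
\ip mn\le\lambda\quad\Longrightarrow\quad\sinh d(m,F_j)\le\lambda .
\end{equation}
Indeed, the point of $H_n$ nearest to $m$ is within $\arsinh1<1$ of $m$, and
so lies in $W$.

\emph{Step 2: a point close to both sheets.}
Every $x\in g$ is within $w<2$ of a point $y\in F^+$, and then
$y\in F_0\cup F_1$. As $x$ tends to $-1$ or $1$, so do $y$ and $P(y)$. Thus
$y\in F_0$ near one end of $g$ and $y\in F_1$ near the other. Since $g$ is
connected, some $x\in g$ is within $w$ of both sheets. So there are vectors
$n$ of both types with $\ip xn\le s$. Move $x$ a distance $\arsinh1$ along
the outward normal of $H(B_1)$, to a point $x'$. By \eqref{push}, these
vectors satisfy $\ip{x'}n\le\sqrt2\,s-1<1$. By \eqref{sheet}, the function
\[
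u(m)=\max_{j=0,1}\ \sinh d(m,F_j)
\]
satisfies $u(x')\le1$.

\emph{Step 3: an almost closest point.}
As in Ekeland's variational principle \cite{E}, let $m$ minimize the proper
continuous function $u+\eps\,d(\cdot,x')$ on $\HH$. Write $u(m)=\sinh b$.
Comparison with $x'$ gives $\sinh b\le1$ and $d(m,x')\le1/\eps$, so
$d(m,g)<1+1/\eps$. Also $b>0$, because the sheets are closed and disjoint.

Let $y_j\in F_j$ be nearest to $m$, and choose $n_j\in N^+$ with
$y_j\in H_{n_j}$. Then $n_j$ has type $j$ and $\ip m{n_j}\le\sinh b$. By
symmetry, suppose that $d(m,y_0)=b$. The point $y_0$ is interior to $W$, so
$F^+$ and $F_0$ coincide near it. Thus $y_0$ locally minimizes $d(m,\cdot)$
on $F^+$. It follows that $y_0$ is a frontier point of $F^+$, hence lies in
$\partial^+$, and that it is the foot of the perpendicular from $m$ to
$H_{n_0}$.

The hypothesis at $y_0$ gives $v\in N^-$ with $0\le\ip{y_0}v\le s$. Put
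$\alpha=\ip mv$. Since $d(m,y_0)=b$ we have $\alpha\ge-\sinh b$, and
\eqref{push} gives $\alpha\le s\cosh b-\sinh b$. Hence $|\alpha|\le2$ and
\[
1-\alpha\sinh b\ \ge\ (\cosh^2b)(1-s\tanh b)\ \ge\ 1-s/\sqrt2\ =\ 3\eps .
\]
Now move away from $H_v$ along the path
$m_t=(m+tv)/\sqrt{1-2\alpha t-t^2}$. Its initial velocity is $v+\alpha m$,
of length $\sqrt{1+\alpha^2}\le\sqrt5$. For $j=0,1$ and small $t>0$,
\[
\ip{m_t}{n_j}\le\frac{\sinh b-t}{\sqrt{1-2\alpha t-t^2}}
=\sinh b-(1-\alpha\sinh b)\,t+O(t^2).
\]
By \eqref{sheet}, $u(m_t)\le u(m)-3\eps t+O(t^2)$. Meanwhile
$\eps\,d(\cdot,x')$ increases by at most $\sqrt5\,\eps t+O(t^2)$. This
contradicts the choice of $m$. \qed

\subsection{Proof of Theorem \ref{C}(ii)}

We use a version of the rounded crosses of \cite[\S3.3]{BDMS}. For
$j=0,1,2,3$, let $D_j$ be the disk of radius $1$ centred at $i^j(1+i)$. These
disks are orthogonal to the unit circle, and consecutive ones are tangent.
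For $L>1$, let $G_L$ be the Jordan curve formed by
\begin{itemize}
\item the four segments $i^j[1,L]$,
\item the arcs of $\partial D_0$ and $\partial D_2$ in $\{|z|\le1\}$,
\item the arcs of $\partial(LD_1)$ and $\partial(LD_3)$ in $\{|z|\ge L\}$.
\end{itemize}
One side $\Omega^+$ contains $rD_0$ and $rD_2$ for all $r\in[1,L]$. The other
side $\Omega^-$ contains $rD_1$ and $rD_3$ for these $r$, and also
$B_1\setminus(\overline{D_0}\cup\overline{D_2})$. The curve $G_L$ has an
$R$-neck whenever $1<R<L$, so the $G_L$ are not uniformly quasicircles.

\begin{lemma}\label{cross}
Every point of $\CH(G_L)$ is within $w_1$ of both $F^+$ and $F^-$.
\end{lemma}

\begin{proof}
The half-spaces $H(D_j)$ cut out a regular ideal quadrilateral $Q$ in the
plane $\Pi=\partial H(B_1)$. The geodesic $\ell$ with ends $\pm e^{i\pi/4}$
bisects $Q$ and is perpendicular to $\partial H(D_0)$ and $\partial H(D_2)$.
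The half $Q_1$ adjacent to $H(D_1)$ is the closed convex hull of one side of
$Q$ and the two points $(\pm\frac{1+i}2,\frac1{\sqrt2})$. For a disk $D$ with
centre $c$ and radius $1$, and a point $(z,t)\notin H(D)$, we have
$\sinh d((z,t),H(D))=(|z-c|^2+t^2-1)/(2t)$. So these two points are at
distance exactly $w_1$ from $H(D_1)$. By convexity, $Q_1$ lies within $w_1$
of $H(D_1)$. By symmetry, $Q$ lies within $w_1$ of $H(D_1)\cup H(D_3)$ and
also of $H(D_0)\cup H(D_2)$.

Let $x\in\CH(G_L)$ have Euclidean norm $r$. If $1\le r\le L$, then $x\in rQ$
and we are done. The symmetry $z\mapsto iL/\bar z$ of $G_L$ reduces the case
$r\ge L$ to the case $r\le1$.

So let $x\in H(B_1)$. Rotations $T_\phi$ about $\ell$, with $0\le\phi\le\pi$,
sweep the half of $\Pi$ containing $Q_1$ through all of $H(B_1)$. They
preserve $D_0$ and $D_2$. Moreover $T_\phi D_1\subset\Omega^-$. To see this,
take coordinates in which $T_\phi(z)=e^{i\phi}z$ and $B_1$ is the upper
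half-plane. The complement of $\overline{D_0}\cup\overline{D_2}$ becomes a
round annulus about $0$, in which $D_1$ and $D_3$ are inscribed with centres
on the positive and negative real axes. The disk $e^{i\phi}D_1$ lies in this
annulus, and its part in the closed lower half-plane lies in $D_1\cup D_3$.
So it lies in $\Omega^-$.

Choose $\phi$ so that the rotated half-plane contains $x$. Since $x$ is not
interior to $H(D_0)$, $H(D_2)$ or $H(T_\phi D_1)$, it lies in $T_\phi Q_1$.
Hence it is within $w_1$ of $H(T_\phi D_1)\subset F^-$ and of
$H(D_0)\cup H(D_2)\subset F^+$.
\end{proof}

It remains to combine the crosses into one curve. Fix a small $\eta>0$. For
each integer $k\ge2$, take a M\"obius image $\Gamma_k$ of $G_k$ that agrees
with $\R\cup\{\infty\}$ outside the disk $\{|z-k|<\eta\}$. To obtain it, send
an interior point of $[1,k]$ to $\infty$ by a real M\"obius map, then rescale
and translate. Let $C$ be the Jordan curve that agrees with $\Gamma_k$ in the
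$k$th disk, for every $k$, and with $\R\cup\{\infty\}$ elsewhere. For all
these curves, call the upper side $\Omega^+$.

Suppose that $C$ has $M$-bounded turning, and consider a bounded arc of
$\Gamma_k$ with ends $a,b$. If both ends are within $2\eta$ of $k$, it is also
an arc of $C$. Otherwise it is a segment, or else $|a-b|\ge\eta$ and its
diameter is at most $|a-b|+2\eta$. So every $\Gamma_k$ has
$\max(M,3)$-bounded turning, and the $G_k$ are uniformly quasicircles. This
is false, so $C$ is not a quasicircle.

Now let $x=(z,t)\in\CH(C)$, so that $|\Im z|\le\eta$. If $t\ge2\eta$, the
half-planes $\{\pm\Im>\eta\}$ give $\sinh d(x,\partial^\pm)\le2\eta/t\le1$.

Suppose that $t\le2\eta$. In the disk $U$ with centre $z$ and radius $1/4$,
the sides of $C$ agree with those of some $\Gamma_k$. Seen from $x$, the
complement of $U$ is a cap about $\infty$ of angular radius
$2\arctan4t\le16\eta$. Any disk missing $\infty$ therefore lies in $U$ once
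its angular radius is reduced by $16\eta$. Let $\theta^\pm(C)$ and
$\theta^\pm(\Gamma_k)$ be the largest angular radii of disks in the
respective sides. Both curves contain $\infty$, so
\[
|\theta^\pm(C)-\theta^\pm(\Gamma_k)|\le16\eta .
\]
Since $x\in\CH(C)$, we have $\theta^\pm(C)\le\pi/2$, and hence
$\theta^\pm(\Gamma_k)\le\pi/2+16\eta$. Thus $x$ is within $O(\eta)$ of
$\CH(\Gamma_k)$: if it lies outside, apply \eqref{angle} to the supporting
plane perpendicular to the shortest segment from $x$ to that hull.
Lemma~\ref{cross} and \eqref{angle} now give
$\cot\theta^\pm(\Gamma_k)\le\sqrt2+O(\eta)$, and so
$\cot\theta^\pm(C)\le\sqrt2+O(\eta)$, with absolute implied constants.

In both cases $d(x,\partial^\pm)\le w_1+O(\eta)$. Hence $w_\partial(C)<w$
when $\eta$ is small enough. \qed

\medskip
Lemma~\ref{cross} also shows that the uniform statement (i) fails at
$w=w_1$. We do not decide whether each individual curve with
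$w_\partial(C)=w_1$ is a quasicircle.

\end{document}
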